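# Optimal nonlocal gating of spontaneous emission into ultrashort single-mode pulses

Claude

*Autonomous unpublished manuscript*

**The spontaneous emission of a solid-state emitter can be modulated from a distance by tuning coupled cavities, but existing schemes leave a background, pass the emitter's noise on to the photon, or lose efficiency as the pulse is shortened. We show theoretically that four remote cavities, of which only the frequencies are tuned, remove these three restrictions. The output is exactly zero until it is triggered. It then occupies one freely chosen temporal mode, whatever the dephasing of the emitter, and can be shorter than the vacuum Rabi period. We also derive efficiency limits for any linear optical structure under any modulation, and prove that the scheme reaches the short-pulse limit set by cavity loss and that set by moderate dephasing. With reported quantum-dot parameters, two frequency steps give a 1.7 ps photon with a probability above 0.68.**

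Real-time control of spontaneous emission (SE) is needed to time and shape the photons exchanged in a quantum network. Jin et al.[1] achieved it without touching the emitters, by injecting carriers into a control cavity coupled to the "target" cavity that hosts them. They obtained 232 ps bursts with a modulation depth of 3.3, the duration being set by the carrier lifetime. Bursts of 4–6 ps have since been produced by sweeping the frequency of the emitters' own cavity[2], which gives up nonlocality. On the theoretical side, Johne et al.[3] showed that two oppositely detuned control cavities switch the emitter-field coupling $g$ on and off without chirp, and simulated a pulse with a time-reversal fidelity of 0.997. Their control is adiabatic, and the light is collected from the target cavity. Su et al.[4] used a second atom-cavity system as an adiabatic Q-switch, with a premature leakage of $10^{-3}$ and a waveform mismatch of $3\times10^{-3}$ in the absence of dissipation. In both proposals the emitter stays coupled to the output during emission, so its noise enters the photon. Static cavities can filter this noise at a cost in efficiency[5-7]. Efficiency and switching limits are known for fixed cavities[8] and time-independent structures[9], but they do not cover modulated networks. Here we present a nonlocal, non-adiabatic scheme in which the background, the waveform error and the photon distinguishability all vanish exactly in coupled mode theory, losses included. We then determine the best efficiency that any linear structure can offer.

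The structure consists of the target cavity and four identical, empty control cavities, labelled by a row index $j=\pm1$ and a column index $k=\pm1$. Each control cavity couples to the target at the rate $\eta$, and to one output waveguide with the sign $jk$. These signs can be obtained by placing the cavities at suitable antinodes of a waveguide closed by a mirror. The target is neither tuned nor coupled to the waveguide. The detunings of the control cavities from the target are

$$\delta_{jk}(t)=\Sigma(t)+j\,\Delta_r(t)+k\,\Delta_c(t). \tag{1}$$

From their annihilation operators $b_{jk}$ we form the modes

$$S=\tfrac12\sum b_{jk},\quad M=\tfrac12\sum j\,b_{jk},\quad N=\tfrac12\sum k\,b_{jk},\quad B=\tfrac12\sum jk\,b_{jk}. \tag{2}$$

Only $S$ couples to the target, at the rate $J=2\eta$. Only $B$ decays into the waveguide, at the rate $\kappa_w$. Every cavity also has an intrinsic loss rate $\kappa$. All decay rates refer to amplitudes.

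The row detuning $\Delta_r$ couples $S$ to $M$ and $N$ to $B$. The column detuning $\Delta_c$ couples $S$ to $N$ and $M$ to $B$. We set $\Delta_c=0$ before a trigger time $t_0$, and $\Delta_r=0$ after it. Before $t_0$, the emitter sees the three-cavity system of ref. [3] and feeds the memory mode $M$. After $t_0$, this mode is connected to the waveguide. At no time does a chain of couplings link the emitter to the output.

The first result is that, for any emitters, any pumping and any noise acting in the target cavity,

$$\langle b_{\rm out}^\dagger(t)\,b_{\rm out}(t')\rangle=n\,h^*(t)\,h(t'),\qquad h(t)=0\ \text{ for } t<t_0 . \tag{3}$$

Here $n$ is the population of $M$ at $t_0$, and $h$ depends only on the control cavities (see Methods). The modulation depth is therefore unbounded, and all the light is in one temporal mode. Dephasing, phonons, spectral diffusion and excitation jitter affect $n$ but not $h$. The photons from a two-level emitter excited once per cycle are thus perfectly indistinguishable. Equation (3) also holds for complex detunings, which describe free-carrier absorption. Loading a cavity and then releasing its field is established in microwave circuits with parametric couplers[10], and shaped emission through a dark and a bright collective state has been proposed for emitter arrays[11]. The new element is the pair of selection rules, which isolates the two stages exactly with fixed couplings and finite detunings.

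The second result is that the waveform can be prescribed. Let $\tau=t-t_0$, and let $\phi=f(\tau)e^{-i\chi(\tau)}$ be a normalized pulse on $0\le\tau\le T$. We take $f$ and $\chi$ real, continuous and piecewise smooth, with $f(0)=f(T)=0$. Define

$$K(\tau)=\int_0^\tau e^{2\kappa s}f^2(s)\,ds+\frac{e^{2\kappa\tau}f^2(\tau)}{2\kappa_w}.$$

For any release efficiency $\xi<1/\max K$, the detunings

$$\Sigma=\dot\chi,\qquad \Delta_c=\sqrt{\frac{\xi}{2\kappa_w}}\;\frac{e^{\kappa\tau}\,[\dot f+(\kappa+\kappa_w)f]}{\sqrt{1-\xi K}} \tag{4}$$

produce exactly this pulse, with probability $P=n\xi$ and with no emission after $T$. Chirp-free symmetric pulses, pulse trains and dips of full depth are special cases. Neither $g$ nor $\eta$ appears in Eq. (4). For a large enough $\kappa_w$, any $\xi<e^{-2\kappa T}$ is allowed.

The third result limits every competing design. Consider a two-level emitter excited at $t=0$, with decay rate $\gamma\le\kappa$ into uncollected leaky modes and Markovian pure dephasing rate $\gamma_d$. Let it couple in the rotating-wave approximation to any number of initially empty cavity modes, with root-sum-square coupling at most $g$. All frequencies, including the emitter's, and all couplings, including those to the output, may be arbitrary prescribed functions of time. We assume that there is no gain or re-excitation, and that every superposition of cavity modes decays into uncollected channels at a rate of at least $\kappa$. The probability of emission into any one temporal mode supported in $[t_0,t_0+T]$ then obeys

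$$P\le e^{-2\gamma t_0}\,\min\{e^{2\mu T}P_{\rm loss},\ P_{\rm deph}\},\qquad \mu=\kappa-\gamma, \tag{5}$$

where

$$P_{\rm loss}=e^{-\mu t_*},\qquad t_*=\frac{\arccos(\mu/2g)}{\sqrt{g^2-\mu^2/4}}, \tag{6}$$

$$P_{\rm deph}=\begin{cases}\dfrac12+\dfrac12\exp\!\left(-\dfrac{\pi\gamma_d}{\sqrt{16g^2-\gamma_d^2}}\right), & \gamma_d\le 2g,\\[3mm] \dfrac12+\min\left\{0.082,\ \dfrac{2g^2}{\gamma_d^2}\right\}, & \gamma_d>2g.\end{cases} \tag{7}$$

In the weak coupling regime $\mu\ge2g$, the expression for $t_*$ is continued analytically.

The four-cavity scheme reaches these limits when its couplings and tuning range are large:

- If $\gamma_d=0$ and $t_0>t_*$, then $n$ can be brought arbitrarily close to $e^{-2\gamma t_0}P_{\rm loss}$.
- If $\mu=0$, $\gamma_d\le2g$ and $t_0>2\pi/\sqrt{16g^2-\gamma_d^2}$, then $n$ can be brought arbitrarily close to $e^{-2\gamma t_0}P_{\rm deph}$.

In both cases the ratio of $P$ to the bound (5) tends to one as $\kappa T\to0$, for every pulse shape. Additional cavities, or direct tuning of the emitter, can then bring no improvement. For $\mu=0$ and $\gamma_d>2g$, the scheme gives $ne^{2\gamma t_0}\to1/2$ after a long loading stage, so it is also asymptotically optimal for strong dephasing.

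Collecting the light from the target cavity at a fixed rate, as in refs. [1-3], is much more restrictive. Whatever tuning is applied, one emitter then delivers $P\le g^2T/2\kappa$ in a window of length $T$. If no light is emitted before the window, also $P\le(gT)^2$. The efficiency of all such schemes vanishes as the pulse is shortened, whereas ours tends to a constant.

To show that moderate parameters suffice, we consider a protocol that uses only blue shifts, as produced by carrier injection. We choose $\eta=g/\sqrt3$ and bias the rows at $\delta_{jk}=jg$. At $t_0=\sqrt3\pi/2g$ after the excitation of a resonant emitter, the row $j=-1$ is shifted up by $2g$. Immediately afterwards, the column $k=+1$ is shifted up by $2D$. For $\kappa_w=2D$, the photon has a constant carrier frequency and an intensity proportional to $\tau^2e^{-2(D+\kappa)\tau}$, with a full width at half maximum of $1.70/(D+\kappa)$. No shift has to be removed during emission, so the carrier lifetime affects the reset time but not the pulse width.

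We take $g=0.24$ ps$^{-1}$ and $\kappa=0.02$ ps$^{-1}$, close to the values measured for a quantum dot in a photonic crystal cavity[12]. We also take $\gamma=5\times10^{-4}$ ps$^{-1}$ and $D=1$ ps$^{-1}$, which is a column shift of 0.9 nm at 930 nm. The formulas in Methods then give $t_0=11.3$ ps, a width of 1.7 ps and $P>0.68$. The probability emitted in the first 2 ps exceeds 0.53, compared with the ceiling $(gT)^2\approx0.23$ for any background-free scheme that collects from the target. Dephasing at $\gamma_d=0.01$ ps$^{-1}$ leaves $P>0.64$. Alternatively, a carrier absorption rate equal to 5% of the frequency shift leaves $P>0.48$. In each case Eq. (3) remains exact. The speed is also close to the best possible: without losses, half of the photon leaves within $1.34/D$, while no structure triggered from a dark state by shifts between 0 and $2D$ can achieve this in less than $0.70/D$.

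These results are theoretical, and neither an experiment nor an electromagnetic design is reported. They assume single-mode cavities, negligible propagation delay between them, and no luminescence from the control cavities. The example assumes steps shorter than $1/D$. Slower steps lengthen the pulse but preserve Eq. (3), provided the row step ends before the column step begins. Frequency or coupling disorder of norm $\sigma$ sends the photon into unwanted temporal modes with a probability of at most $(\sigma t)^2$ by time $t$. Optimality is not claimed for $\kappa T\gtrsim1$, or when loss and dephasing are both significant, although Eq. (5) still holds there. Since the waveform is set by the control cavities alone, the scheme would allow dissimilar and noisy emitters to supply identical picosecond photons.

**Methods**

**Coupled mode theory.** Let $a$ be the target mode, in a frame rotating at its frequency. Input-output theory[13] gives

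$$\dot b_{jk}=-(\kappa+i\delta_{jk})b_{jk}-i\eta a-\tfrac12 jk\,\kappa_wB+{\rm vac},\qquad b_{\rm out}=\sqrt{2\kappa_w}\,B+{\rm vac}.$$

Here "vac" denotes a linear combination of the input annihilation operators of the waveguide and of the control-cavity loss channels, and of the $b_{jk}(0)$. All of these annihilate the initial state. No equation for $a$ is needed. Using Eqs. (1) and (2), and omitting the vac terms,

$$\begin{aligned}
\dot S&=-(\kappa+i\Sigma)S-i\Delta_rM-i\Delta_cN-iJa,\\
\dot M&=-(\kappa+i\Sigma)M-i\Delta_rS-i\Delta_cB,\\
\dot N&=-(\kappa+i\Sigma)N-i\Delta_rB-i\Delta_cS,\\
\dot B&=-(\kappa+\kappa_w+i\Sigma)B-i\Delta_rN-i\Delta_cM .
\end{aligned} \tag{8}$$

For $t<t_0$ the equations for $(N,B)$ are closed, so $B(t)={\rm vac}$. For $t>t_0$ the equations for $(M,B)$ are closed, so $b_{\rm out}(t)=h(t)M(t_0)+{\rm vac}$. The function $h/\sqrt{2\kappa_w}$ is the $B$ component of the classical solution starting from $(M,B)=(1,0)$. The vac terms drop out of normally ordered averages, which proves Eq. (3). Every mode orthogonal to $h$ has zero mean photon number and is therefore empty. The argument nowhere requires real detunings.

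**Waveform synthesis.** Set $\Sigma=\dot\chi$ and, without loss of generality, $\chi(0)=0$. Writing the classical amplitudes as $M=me^{-i\chi}$ and $B=-ibe^{-i\chi}$ gives

$$\dot m=-\kappa m-\Delta_cb,\qquad \dot b=-(\kappa+\kappa_w)b+\Delta_cm .$$

We invert these equations by energy balance, as done for driven atoms[14] and frequency converters[15]. Put

$$b=\sqrt{\xi/2\kappa_w}\,f,\qquad m=e^{-\kappa\tau}\sqrt{1-\xi K}>0 .$$

The initial conditions hold, and the equation for $b$ is Eq. (4). The definition of $K$ gives

$$\frac{d}{d\tau}(m^2+b^2)=-2\kappa(m^2+b^2)-2\kappa_wb^2 .$$

Subtracting $2b\dot b$ and dividing by $2m$ yields the equation for $m$. Hence $h=-i\sqrt\xi\,\phi$. Setting $\Delta_c=0$ after $T$ keeps $b=0$. Finally, $\max K\le e^{2\kappa T}(1+\max f^2/2\kappa_w)$, which gives the stated range of $\xi$.

**Limit set by loss.** Let $p$ be the emitter population, $n_f$ the total cavity population, $F$ the collected flux, and $w$ the rate of transfer from the emitter to the field. For any dephasing and any modulation,

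$$\dot p=-2\gamma p-w,\qquad \dot n_f\le w-2\kappa n_f-F,\qquad |w|\le2g\sqrt{p\,n_f}. \tag{9}$$

The last relation is the Cauchy-Schwarz inequality for the emitter-field coherence. Define $\nu$ by $\dot\nu=w-2\kappa\nu$ and $\nu(0)=0$. Then

$$\nu(t)\ge n_f(t)+\int_0^te^{-2\kappa(t-t')}F(t')\,dt' .$$

It follows that $P\le e^{2\kappa T}\nu(t_0+T)$ and $|w|\le2g\sqrt{p\nu}$.

Write $e^{2\gamma t}p=W\cos^2\theta$ and $e^{2\gamma t}\nu=W\sin^2\theta$, with $0\le\theta\le\pi/2$. The angle is Lipschitz continuous, and almost everywhere

$$\frac{d\ln W}{dt}=-2\mu\sin^2\theta,\qquad \dot\theta\le s(\theta)\equiv g-\mu\sin\theta\cos\theta .$$

Starting from zero, $\theta$ cannot reach the first zero of $s$, if there is one. On the accessible range define $\Phi(\theta)=\int_0^\theta 2\mu\sin^2\theta'\,d\theta'/s(\theta')$. Then $\ln W+\Phi(\theta)$ never increases, so

$$e^{2\gamma t}\nu\le e^{-\Phi(\theta)}\sin^2\theta .$$

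Equality holds for a single resonant cavity with loss rate $\kappa$, while its angle rises through the whole accessible range. The right-hand side is therefore at most the largest rescaled population of that cavity,

$$\max_t\ \frac{g^2}{\Omega^2}e^{-\mu t}\sin^2\Omega t,\qquad \Omega^2=g^2-\mu^2/4 .$$

The maximum occurs at $\cos\Omega t_*=\mu/2g$, where $\sin\Omega t_*=\Omega/g$. Its value is $e^{-\mu t_*}$. This proves the first bound in Eq. (5).

**Limit set by dephasing.** Multiply all single-excitation amplitudes by $e^{\gamma t}$. This removes the emitter decay and leaves non-negative cavity losses, which we represent as couplings to continua. The cavities and continua together then evolve unitarily. In their interaction picture the density operator has unit trace and obeys

$$\dot\rho=-i[H,\rho]+\gamma_d(2\Pi\rho\Pi-\Pi\rho-\rho\Pi),\qquad H=\omega_e(t)\Pi+g\big(|e\rangle\langle u(t)|+{\rm h.c.}\big). \tag{10}$$

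Here $\Pi=|e\rangle\langle e|$ projects on the excited emitter, and $u(t)\perp e$ has norm at most one. Undoing the rescaling replaces the output mode $\phi$ by $e^{-\gamma t}\phi$, whose squared norm is at most $e^{-2\gamma t_0}$. It thus suffices to show that $\langle\phi|\rho|\phi\rangle\le P_{\rm deph}$ for every unit vector $\phi\perp e$.

The dephasing term is the average over sign flips of $|e\rangle$ occurring at Poisson times with rate $\gamma_d/2$. The evolution is a mixture of unitaries, so the largest eigenvalue $\Lambda$ of $\rho$ never increases. Once $\Lambda\le1/2$ there is nothing to prove. Before that, $\Lambda$ is simple and exceeds all other eigenvalues by at least $G=2\Lambda-1$.

Let $v$ be its eigenvector, let $q=|\langle e|v\rangle|^2=\cos^2(\beta/2)$ with $0\le\beta\le\pi$, and let $e_\perp$ be the part of $e$ orthogonal to $v$. Let $R=(\Lambda-\rho)^{-1}$ on the complement of $v$. The gap implies

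$$Y\equiv\Lambda-\langle e|\rho|e\rangle=\langle e_\perp|(\Lambda-\rho)|e_\perp\rangle=(1-q)\,G\,y\quad\text{with } y\ge1,$$

$$\langle e_\perp|R|e_\perp\rangle\le(1-q)/G .$$

Applied to $v$, the dephasing term of Eq. (10) gives $\gamma_d\langle e|v\rangle(\Lambda-\rho-2Y)|e\rangle$. By the standard formulas for the derivative of a simple eigenvalue and its eigenvector, it contributes

$$\dot\Lambda=-2\gamma_d\,qY,\qquad \dot v=\gamma_d\langle e|v\rangle(1-2YR)\,e_\perp .$$

The Hamiltonian leaves $\Lambda$ unchanged and changes $q$ at a rate of at most $2g\sqrt{q(1-q)}$. Therefore

$$\dot q\ge-2g\sqrt{q(1-q)}+2\gamma_d\,q(1-q)\,[1-2(1-q)y].$$

In terms of $G$ and $\beta$, these relations read

$$\frac{d\ln G}{dt}=-y\gamma_d\sin^2\beta,$$

$$\dot\beta\le(2g-\gamma_d\sin\beta\cos\beta)+(y-1)\,\gamma_d\sin\beta\,(1-\cos\beta)\le y\,r(\beta),$$

where

$$r(\beta)=\max\{2g,\gamma_d\sin\beta\}-\gamma_d\sin\beta\cos\beta>0 .$$

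A single cavity has $y=1$. Extra modes can speed up the rotation of $v$ by at most the factor $y$, but they speed up the decay of $G$ by the same factor.

Define $\Psi(\beta)=\int_0^\beta\gamma_d\sin^2\beta'\,d\beta'/r(\beta')$. Then $\ln G+\Psi(\beta)$ never increases. This includes the times at which $\beta=0$ or $\pi$, where $\dot\beta=0$ almost everywhere. Hence $G\le e^{-\Psi(\beta)}$. Since $\rho\le(1-\Lambda)+G|v\rangle\langle v|$ and $|\langle\phi|v\rangle|^2\le1-q$,

$$\langle\phi|\rho|\phi\rangle\le\frac{1-G\cos\beta}{2}\le\frac12+\frac12\max_{\beta\ge\pi/2}e^{-\Psi(\beta)}|\cos\beta| . \tag{11}$$

For $\gamma_d\le2g$, we have $r=2g-\gamma_d\sin\beta\cos\beta$, and a single resonant cavity obeys $\dot\beta=r$ and $G=e^{-\Psi}$ exactly. Its inversion $z=G\cos\beta$ satisfies

$$\ddot z+\gamma_d\dot z+4g^2z=0,\qquad z(0)=1,\quad\dot z(0)=0 . \tag{12}$$

The lowest value of $z$ is $-\exp(-\pi\gamma_d/\sqrt{16g^2-\gamma_d^2})$, reached at $t=2\pi/\sqrt{16g^2-\gamma_d^2}$, when $\beta=\pi$. This gives the first line of Eq. (7).

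For $\gamma_d>2g$, define $\beta_1<\pi/2$ by $\sin\beta_1=2g/\gamma_d$. On $[\beta_1,\pi/2]$ the integrand of $\Psi$ is $\sin\beta/(1-\cos\beta)$, so

$$e^{-\Psi(\pi/2)}\le1-\cos\beta_1\le4g^2/\gamma_d^2 .$$

Equation (11) then gives $1/2+2g^2/\gamma_d^2$. Moreover, dephasing in excess of $2g$ amounts to random sign changes of $u(t)$. The bound for $\gamma_d=2g$, which is $(1+e^{-\pi/\sqrt3})/2<0.582$, holds for each realization and hence for their average. This completes the proof of Eq. (5).

**Reaching the limits.** Before $t_0$, a resonant emitter and the modes $a$, $S$, $M$ form a chain with couplings $g$, $J$, $\Delta_r$. Set $\Sigma=0$ and write the non-Hermitian Hamiltonian as $H=H_0+V$, where $H_0$ contains $J$ and $\Delta_r$, and $V$ contains $g$ and the losses. The nonzero eigenvalues of $H_0$ have modulus at least $J$.

Suppose that $H$ is constant and $H_0\psi(0)=0$. The evolution is a contraction, so $\|H\psi(t)\|\le\|H\psi(0)\|\le\|V\|$. Hence $\|H_0\psi(t)\|\le2\|V\|$, and the part of $\psi$ outside the kernel of $H_0$ has norm at most $2\|V\|/J$. The part inside evolves under the projection of $V$, up to an error $2\|V\|^2t/J$. This is the strong-coupling Zeno limit[16]. We let $J\to\infty$ and use three stages.

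1. With $\Delta_r=0$, the kernel is spanned by the emitter and $M$, which are uncoupled. The emitter waits and decays only at the rate $\gamma$.
2. With $\Delta_r=J\alpha/\sqrt{1-\alpha^2}$ and $0<\alpha<1$, the kernel is spanned by the emitter and the mode $\alpha a-\sqrt{1-\alpha^2}\,M$ of ref. [3]. This mode acts as a single cavity with coupling $\alpha g$ and loss rate $\kappa$.
3. With $\Delta_r=J$ for a time $\pi/(\sqrt2J)$, $H_0$ exchanges $a$ and $M$ up to a sign. The effect of $V$ is of order $\|V\|/J$.

Sign flips of the emitter preserve the kernels. The argument therefore applies between flips, and to the Poisson average by dominated convergence. Letting $\alpha\to1$, we find that $ne^{2\gamma t_0}$ approaches the rescaled single-cavity population after any chosen interaction time shorter than $t_0$. Its maxima are the values $P_{\rm loss}$ and $P_{\rm deph}$ found above. For $\mu=0$ and any $\gamma_d>0$, Eq. (12) shows that it tends to $1/2$ at long times.

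**Target collection, tuning range and disorder.** Suppose that the emitter couples only to the target, with population $n_a$, and that $F=2\kappa_en_a$ with $\kappa_e$ fixed. Then

$$\dot n_f\le2g\sqrt{n_a}-2\kappa_en_a-2\kappa n_f\le\frac{g^2}{2\kappa_e}-2\kappa n_f .$$

Thus $n_a\le n_f\le g^2/4\kappa\kappa_e$ and $F\le g^2/2\kappa$. If $F=0$ before $t_0$, then $w=0$ before $t_0$, so $\nu(t_0)=0$. The sum $Z$ of $n_f$ and the collected probability starts from zero and obeys $\dot Z\le2g\sqrt Z$. This gives $P\le(gT)^2$.

For the other two estimates, include all reservoirs so that the evolution is unitary. A Hermitian perturbation of norm $\sigma$ changes the state by at most $\sigma t$. An outcome of zero probability thus acquires a probability of at most $(\sigma t)^2$, which is the disorder bound. Next, consider a structure that would emit nothing without the trigger. Shifting the emitter and all cavities by $D$ only changes a phase and still gives no output. Any pattern of shifts between 0 and $2D$ differs from this by a perturbation of norm at most $D$. The emitted probability is therefore at most $(D\tau)^2$, and reaching $1/2$ requires $\tau\ge1/(\sqrt2D)$.

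**Two-step protocol.** To include absorption, we multiply each carrier-induced shift by $1-i\epsilon$ and give all control cavities a fixed offset $-g$:

$$\delta_{jk}=\begin{cases}-g+(1+j)\,g\,(1-i\epsilon), & t<t_0,\\ -g+[2g+(1+k)D](1-i\epsilon), & t>t_0 .\end{cases}$$

The conditions $\Delta_c=0$ before $t_0$ and $\Delta_r=0$ after $t_0$ hold for every $\epsilon$.

Without losses, the loading chain has couplings $(\sqrt3,2,\sqrt3)\,g/\sqrt3$. It performs a spin-3/2 rotation[17], which transfers the excitation completely to $M$ at $t_0$. Call this solution $\psi$. Its neighbouring amplitudes are in quadrature. Its populations are binomial in $\sin^2(gt/\sqrt3)$, with time averages $(5,3,3,5)/16$. For the loss operator $\Gamma\ge0$, whose absorptive part has expectation $\epsilon g|\psi_S+\psi_M|^2$, this gives

$$X\equiv\int_0^{t_0}\langle\psi|\Gamma|\psi\rangle\,dt=t_0\left[\frac{5\gamma+11\kappa}{16}+\frac{\epsilon g}{2}\right].$$

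Let $\tilde\psi$ be the solution with losses, and let $c={\rm Re}\langle\psi|\tilde\psi\rangle$ at $t_0$. Then

$$1-c={\rm Re}\int_0^{t_0}\langle\psi|\Gamma|\tilde\psi\rangle\,dt,\qquad 2\int_0^{t_0}\langle\tilde\psi|\Gamma|\tilde\psi\rangle\,dt=1-\|\tilde\psi(t_0)\|^2\le1-c^2 .$$

The Cauchy-Schwarz inequality gives $(1-c)^2\le X(1-c^2)/2$, so $c\ge(2-X)/(2+X)$. Keeping only the histories with no dephasing flip, we obtain for $X<2$

$$n\ge e^{-\gamma_dt_0/2}\left(\frac{2-X}{2+X}\right)^2 . \tag{13}$$

For the release, Eq. (8) with $\kappa_w=2D$ gives

$$|h|^2=4D^3(1+\epsilon^2)\,e^{-2A\tau}\left|\frac{\sinh\zeta\tau}{\zeta}\right|^2,$$

where $A=D+\kappa+\epsilon(D+2g)$ and $\zeta^2=D^2(\epsilon^2+2i\epsilon)$. Integrating,

$$\xi=\frac{(1+\epsilon^2)D^3A}{A^4-\epsilon^2D^2A^2-\epsilon^2D^4}\ge\left(\frac DA\right)^3 . \tag{14}$$

For the parameters in the text and $\gamma_d=0$, Eqs. (13) and (14) give:

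| $\epsilon$ | $X$ | $n$ | $\xi$ | $P$ |
|---|---|---|---|---|
| 0 | 0.1576 | >0.729 | >0.942 | >0.686 |
| 0.05 | 0.2257 | >0.635 | >0.763 | >0.484 |

Dephasing at $\gamma_d=0.01$ ps$^{-1}$ multiplies the bounds on $n$ and $P$ by 0.944. For $\epsilon=0$, the fraction of the pulse emitted by time $\tau$ is $1-e^{-x}(1+x+x^2/2)$, with $x=2A\tau$. It equals $1/2$ at $A\tau=1.34$, and 0.773 at $\tau=2$ ps.
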